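\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MC}{M^{\mathcal{C}}}
\newcommand{\MJ}{M^{\mathcal{J}}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\defn}{\textbf}
\newcommand{\pparagraph}[1]{\vspace{0.13in}\noindent{\textbf{\boldmath #1}}~}

\title{The Size of a Stable Matching in a Random Market with Partial Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
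When preference lists are short, a stable matching can leave agents on both sides of a market unmatched. For random markets with $n$ jobs and $n+k$ candidates, where $k=o(n)$, Potukuchi and Singh found the list length at which all jobs become matched, up to a factor $1+o(1)$. We determine the whole distribution of the number of matched agents, for every imbalance and every choice of list lengths, with an error that tends to zero uniformly. The result rests on an exact formula for markets whose lists are sampled with replacement.

As a consequence we obtain the threshold for a perfect stable matching for all $k\ge0$, together with the limit law inside the critical window. In a balanced market of average degree $\ln^2n+x\ln n$, a perfect stable matching exists with probability tending to $2e^{-x/2}K_1(2e^{-x/2})$, where $K_1$ is a Bessel function. When $k\to\infty$, the number of unmatched jobs in the window is Poisson. Below the window it is Gaussian.

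Finally, we prove the upper bound on the expected rank of the candidates that Potukuchi and Singh conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matching between candidates and jobs is \defn{stable} if no candidate and job prefer each other to what they have been assigned. Gale and Shapley~\cite{GS} proved that such a matching always exists, and their algorithm underlies many centralized markets. Its behavior under uniformly random preferences has been studied since the work of Wilson~\cite{Wilson} and Knuth~\cite{Knuth}.

With complete preference lists, every agent on the short side is matched. Participants in real markets rank only a few partners, and the number of matches then becomes a random quantity.

\subsection{Our Results}
We consider the following question.
\begin{quote}
\emph{Given the sizes of the two sides and the lengths of the preference lists, what is the distribution of the number of agents that a stable matching leaves unmatched?}
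\end{quote}
Take $n$ jobs and $n+k$ candidates, and call a matching \defn{perfect} if it covers every job. Kanoria, Min and Qian~\cite{KMQ} showed that for $k\le n^{1-\epsilon}$, perfect stable matchings appear when the degree $d$ is of order $\ln^2n$. Potukuchi and Singh~\cite{PS} proved that for $k=o(n)$ there is a sharp threshold at $d_0=\ln n\cdot\ln\frac{n+k}{k+1}$: the probability of a perfect stable matching tends to $0$ below $(1-\epsilon)d_0$ and to $1$ above $(1+\epsilon)d_0$. To our knowledge this is the strongest earlier result on the threshold. We remove the restriction on $k$ and find the probability at every degree.

\begin{theorem*}(Informal)
Let $k\ge0$ be arbitrary, and let the candidates have average degree $d=(\ln n+x)\ln\frac{n+k+1}{k+1}$. Stable matchings are perfect with high probability if and only if $x\to\infty$. For fixed $x$, the probability that they are perfect tends to
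\begin{enumerate}
\item $2e^{-x/2}K_1(2e^{-x/2})$ in \defn{balanced markets}, where $k=0$, and
\item $\exp(-e^{-x})$ in \defn{unbalanced markets} with $k\to\infty$.
\end{enumerate}
\end{theorem*}

This is a special case of Theorem~\ref{thm:general}, which gives the distribution of the size of a stable matching for \emph{arbitrary} list lengths. We also settle the conjecture of~\cite{PS} on the effect of competition.

\subsection{Background on Stable Matchings}
In the \defn{deferred-acceptance (DA) algorithm}, the agents on one side propose in the order of their lists. Each agent on the other side holds the best proposal received so far and rejects the rest. The outcome is stable. All stable matchings of a market cover the same agents~\cite{MW,GI}, so they have a common size, which we denote by $\nu$. We may therefore compute $\nu$ from whichever stable matching is convenient. Our exact formula uses the one that is best for the receiving side, and our couplings use the one that is best for the proposers.

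\subsection{Model and Formal Statement of Results}
There are $n$ jobs and $m=n+k$ candidates, with $k\ge0$. We study the three models of~\cite{PS}.
\begin{itemize}
\item In $M$, each candidate--job pair is an edge independently with probability $p=d/n$.
\item In $\MC$, each candidate is joined to $d$ distinct jobs, chosen uniformly and independently.
\item In $\MJ$, each job is joined to $d$ distinct candidates, chosen uniformly and independently.
\end{itemize}
In all three, every agent ranks its neighbors uniformly and independently. Let $U=n-\nu$ be the number of unmatched jobs, and put
\[
L=\ln\frac{m+1}{k+1},\qquad
x=\begin{cases}
d/L-\ln n&\text{in }M,\\[2pt]
d/L-\ln n+\frac12&\text{in }\MC,\\[2pt]
-d\ln\Bigl(1-\frac{n}{(m+1)L}\Bigr)-\ln n&\text{in }\MJ.
\end{cases}
\]
Let $\Gamma_i$ and $\Gamma'_j$ be independent Gamma variables with shapes $i$ and $j$ and unit scale.

\begin{theorem}\label{thm:window}
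Fix an integer $u\ge0$. In each of the three models, as $n\to\infty$, uniformly in $k\ge0$ and in $d$,
\[
\Pr(U\le u)=\Pr\bigl(\Gamma_{u+1}\Gamma'_{k+u+1}\ge(k+1)e^{-x}\bigr)+o(1).
\]
\end{theorem}

Thus the probability of a perfect stable matching tends to $1$ exactly when $x\to\infty$, and to $0$ exactly when $x\to-\infty$. For fixed $k$ and $x$, it tends to
\[
\frac1{k!}\int_0^\infty t^ke^{-t-\lambda/t}\,dt=\frac{2}{k!}\lambda^{(k+1)/2}K_{k+1}(2\sqrt\lambda),\qquad\lambda=(k+1)e^{-x},
\]
where $K_{k+1}$ is the modified Bessel function of the second kind. At $k=0$ and $d=\ln^2n$ in $M$, this is $2K_1(2)\approx0.28$. If $k\to\infty$ at any rate and $x$ is fixed, then $U$ is asymptotically Poisson with mean $e^{-x}$.

At this precision the three models differ. For $k=0$, lists of fixed length shift the window by $\frac12\ln n$. For $k=n$ even the leading constants differ: a job needs average degree about $1.39\ln n$ in $M$, but a list of length only about $0.78\ln n$ in $\MJ$.

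Theorem~\ref{thm:window} also applies to the classical market. Pittel~\cite{P92} showed that the worst rank obtained by a proposer there is of order $\ln^2n$. We find its limit law.

\begin{corollary}\label{cor:maxrank}
In a balanced market with complete uniformly random lists, let $R$ be the largest rank that a candidate gives to its partner in the candidate-optimal stable matching. For every real $x$,
\[
\Pr\bigl(R\le\ln^2n+(x-\tfrac12)\ln n\bigr)\to2e^{-x/2}K_1(2e^{-x/2}).
\]
\end{corollary}

\pparagraph{Arbitrary list lengths.}
Consider $a$ \defn{choosers}, $b$ \defn{targets} and integers $\D=(D_1,\dots,D_a)$ with $0\le D_i\le b$. Either side may be the larger. In the market $G(\D)$, chooser $i$ has a uniformly random ordered list of $D_i$ distinct targets, and each target ranks uniformly the choosers who list it. All these choices are independent.

Let $\xi_1,\xi_2,\dots$ be independent exponential variables with mean $1$. For $1\le\ell\le b$, set
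\[
S_\ell=\sum_{i=1}^\ell\xi_i,\qquad W_{b,\ell}=\sum_{i=1}^\ell\frac{\xi_i}{b-i+1},\qquad Y_{b,\ell}=\frac{S_\ell}{W_{b,\ell}}.
\]
So $Y_{b,\ell}$ is a randomly weighted harmonic mean of $b,b-1,\dots,b-\ell+1$. For $0\le w\le b$, let $F_\ell(w)$ be the probability that at least $\ell$ of $a$ independent events occur, where the $i$th has probability
\[
\pi_i(w)=1-(1-w/b)^{D_i}.
\]

\begin{theorem}\label{thm:general}
As $b\to\infty$, uniformly in $a$, $\D$ and $1\le\ell\le b$,
\[
\Pr\bigl(\nu(G(\D))\ge\ell\bigr)=\E F_\ell(Y_{b,\ell})+o(1).
\]
If the lists are sampled with replacement, as defined in Section~\ref{sec:prelim}, the identity holds for every $b$ with no error term.
\end{theorem}

Among other things, this describes $M$ below the critical window.

\begin{theorem}\label{thm:clt}
In $M$, let $r\in(0,n)$ be the unique solution of $st=pr$, where $s=\ln\frac n{n-r}$ and $t=\ln\frac m{m-r}$. If $r\to\infty$ and $n-r\to\infty$, then $(\nu-r)/\sqrt V$ converges in distribution to a standard normal, where
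\[
V=r\,\frac{\psi(s)+\psi(t)-1}{(\kappa(s)+\kappa(t)-1)^2},\qquad\kappa(s)=\frac{e^s-1}s,\qquad\psi(s)=e^{-s}\kappa(s)^2.
\]
\end{theorem}

\pparagraph{Competition in unbalanced markets.}
Ashlagi, Kanoria and Leshno~\cite{AKL} discovered that with complete lists, a single extra candidate makes the candidates much worse off. For $\MC$ with $k=o(n)$, Potukuchi and Singh gave the lower bound $(1-o(1))d/L$ on the expected rank of a candidate under candidate-proposing DA. They conjectured that it is tight when $k/n\gg e^{-\sqrt d}$. This condition implies $k\ge1$ and $L\le\sqrt d$, so the next theorem gives the conjectured upper bound. We measure a candidate's rank by the number of proposals it makes.

\begin{theorem}\label{thm:rank}
Consider $\MC$ with $1\le k=o(n)$ and $L^2\le d\le n$. The expected rank of a candidate under candidate-proposing DA is at most $(1+o(1))d/L$.
\end{theorem}

\subsection{Technical Contributions}
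The first ingredient is the exact formula. Knuth~\cite{Knuth} and Pittel~\cite{P89} wrote the probability that a given matching is stable as an integral. Summing such integrals gives the expected \emph{number} of stable matchings, which can be far from the probability that one exists. To count each market once, we require the matching to be optimal for the targets, and we impose this by inclusion--exclusion over rotations. That idea is due to Mauras~\cite{Mauras}. Our observation is that when lists are sampled with replacement, the inclusion--exclusion stops after its first-order terms. The resulting integrals then telescope.

The second ingredient removes the repetitions. Only polylogarithmically many lists contain one, but they cannot simply be discarded: in the critical window, deleting a single agent can change the answer by a constant. We instead run DA on both markets from one stream of random proposals, in such a way that a repetition only exchanges the roles of a few choosers.

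\subsection{Additional Related Work}
Pittel~\cite{P24} studied the balanced model $M$ by integral methods. He showed that the expected number of perfect stable matchings tends to $0$ for $d\le\ln^2n-(2+\epsilon)\ln n\ln\ln n$ and to infinity for $d\ge\ln^2n$, and that one exists with high probability for $d\ge(\frac94+\epsilon)\ln^2n$. Lists of bounded length were studied by Immorlica and Mahdian~\cite{IM}. For bounded average degree, the limiting fraction of matched agents is due to Arnosti~\cite{Arnosti}; see also Aguiar and Hong~\cite{AH}. The centering in Theorem~\ref{thm:clt} agrees with that limit. Generating proposals from an independent stream goes back to~\cite{Wilson,Knuth}, and Lemma~\ref{lem:persist} is close in spirit to the upper-bound argument of~\cite{PS}.

\subsection{Organization}
Section~\ref{sec:prelim} sets up DA on a stream of proposals. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:window} deduces Theorem~\ref{thm:window} and Corollary~\ref{cor:maxrank}. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank}. Two lemmas and Theorem~\ref{thm:clt} are proved in the appendix.

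\section{Preliminaries}\label{sec:prelim}

\pparagraph{Markets with parallel edges.}
An \defn{item} is a pair consisting of a target and a \defn{score} in $[0,1]$. Each chooser has an ordered list of items, which we regard as edges joining it to their targets. Choosers prefer earlier edges, targets prefer lower scores, and everyone prefers any edge to being unmatched. A matching is stable if no other edge is strictly preferred by both of its endpoints.

In the market $H(\D)$, the list of chooser $i$ consists of $D_i$ independent uniform items. This is what we mean by sampling \defn{with replacement}. Conditioning each list to have distinct targets gives $G(\D)$.

We use the following classical facts. They hold with parallel edges as well, this being a special case of matching with contracts~\cite{Fleiner,HM}.

\begin{theorem}[\cite{GS,MW,GI}]\label{thm:facts}
With either side proposing, DA makes the same proposals in whatever order the proposers are called. It returns the stable matching that is best for every proposer and worst for every receiver. All stable matchings cover the same agents.
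\end{theorem}

A \defn{single} is a chooser whose list has one edge.

\begin{lemma}\label{lem:mono}
Let the choosers propose.
\begin{enumerate}
\item Adding choosers, or appending edges to lists, does not decrease $\nu$ or the number of proposals, and makes no target worse off.
\item Replace a chooser by one single for each target on its list, carrying the best of its edges to that target. This does not decrease $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a run of DA on the old market is the beginning of a run on the new one. For (2), first make every edge of the chooser a single. Let each of these propose only after the preceding one has been rejected, and let those left over propose at the very end. This also extends a run on the old market. Now delete each new single that is beaten at its target by another new single. This does not change $\nu$, because we may let it propose last, when it is rejected at once.
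\end{proof}

\pparagraph{Deferred acceptance on a stream.}
Discard the choosers with empty lists, and fix an infinite stream of independent uniform items. We define a \defn{$G$-run} and an \defn{$H$-run}. In each, one chooser is \defn{active} at a time, starting with the first. At time $t$, the active chooser \defn{takes} item $t$.

In the $G$-run, the item is \defn{void} if that chooser has already taken an item with the same target. Nothing happens in this case, and the chooser stays active. Otherwise, and always in the $H$-run, the item becomes the chooser's next edge and is proposed. If the target was free, the next unstarted chooser is \defn{started} and becomes active. If not, the target rejects the worse of its two items. The owner of the rejected item becomes active, unless it has used its whole list. In that event it is \defn{exhausted}, and the next chooser is started. The run ends when there is no chooser left to start.

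These are runs of DA on $G(\D)$ and $H(\D)$. In both, the matched targets are exactly the targets of the items taken so far. Let $N_\ell$ be the first time at which the stream has reached $\ell$ distinct targets. Then
\begin{equation}\label{eq:hit}
\nu\ge\ell\iff\text{the run takes item }N_\ell.
\end{equation}

Let $\F_t$ record the targets of the first $t$ items and, at each target, the relative order of their scores. Both runs are adapted to $(\F_t)$. An item \defn{fails} when it is void or is rejected.

\begin{lemma}\label{lem:persist}
Suppose that all $D_i\le\Delta$. Fix a time $T$, and let $0\le q\le\frac1{1+T/b}-\frac\Delta b$. Fix one of the runs, a chooser $i$, a stopping time $\sigma$ and an integer $s\ge0$. Given $\F_\sigma$, the probability that $i$ takes $s$ items after time $\sigma$, all of which fail by time $T$, is at most $(1-q)^s$.
\end{lemma}

\begin{proof}
Suppose that $i$ takes item $t\le T$, and condition on $\F_{t-1}$. Let $X$ count the other items among the first $T$ that have the same target, so that $X$ has conditional mean $(T-1)/b$. Item $t$ has a better score than all of them with probability $\E[1/(1+X)\mid\F_{t-1}]\ge1/(1+T/b)$. It is void with probability at most $\Delta/b$. Hence it fails by time $T$ with probability at most $1-q$. A chooser takes a new item only after its previous one has failed, so we can iterate this bound.
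\end{proof}

\pparagraph{Notation.}
We write $(b)_r=b(b-1)\cdots(b-r+1)$, and w.h.p.\ for ``with probability $1-o(1)$''. By R\'enyi's representation~\cite{Renyi}, $(W_{b,\ell})_{\ell\le b}$ are the order statistics of $b$ independent unit exponentials.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The theorem is the combination of two propositions.

\begin{proposition}\label{prop:exact}
For all $a,b,\D$ and $1\le\ell\le b$, we have $\Pr(\nu(H(\D))\ge\ell)=\E F_\ell(Y_{b,\ell})$.
\end{proposition}

\begin{proposition}\label{prop:transfer}
As $b\to\infty$, we have $\Pr(\nu(G(\D))\ge\ell)=\Pr(\nu(H(\D))\ge\ell)+o(1)$, uniformly in $a$, $\D$ and $\ell$.
\end{proposition}

\subsection{High-Level Overview}
Once the scores of a matching are fixed, the remaining edges of $H(\D)$ are independent. The probability that the matching is stable then depends on the scores only through their sum. It is optimal for the targets when a certain random digraph has no cycle, and the arc probabilities of this digraph form a matrix of rank one. This gives Proposition~\ref{prop:exact}.

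For Proposition~\ref{prop:transfer} there are two cases. If many choosers are likely to be exhausted, the exact formula is insensitive to adding a few choosers, and we absorb the repetitions into a few extra singles. If exhaustion is rare, then w.h.p.\ none of the choosers affected by a repetition is exhausted, and the two runs stay synchronized.

\subsection{The Exact Formula: Proof of Proposition~\ref{prop:exact}}
Given a matching, let the \defn{threshold} of a target be the score of its matching edge, or $1$ if it is unmatched. An edge is \defn{admissible} if its score is strictly below the threshold of its target. The matching is stable if and only if no unmatched chooser has an admissible edge, and no matched chooser has one ahead of its matching edge.

For each matched chooser that has an admissible edge, draw an arc from its partner to the target of the first such edge. The next lemma is the usual description of exposed rotations~\cite{GI}. We prove it in the appendix, because here loops can occur.

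\begin{lemma}\label{lem:rotation}
A stable matching is optimal for the targets if and only if these arcs form no directed cycle, where loops count as cycles.
\end{lemma}

\begin{lemma}\label{lem:rankone}
Suppose that each vertex $v$ of a finite set independently sends at most one arc, which goes to $v'$ with probability $\alpha_v\beta_{v'}$. The probability that there is no directed cycle is $1-\sum_v\alpha_v\beta_v$.
\end{lemma}

\begin{proof}
The cycles are vertex-disjoint. By inclusion--exclusion, the probability is
\[
\sum_A\sum_{\gamma}(-1)^{\operatorname{cycles}(\gamma)}\prod_{v\in A}\alpha_v\beta_{\gamma(v)},
\]
where $A$ runs over sets of vertices and $\gamma$ over permutations of $A$. The product does not depend on $\gamma$, and the signs cancel when $|A|\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $1\le r\le b$. Fix a set $I$ of $r$ choosers, distinct targets for them, and positions $1\le t_i\le D_i$ for $i\in I$. With probability $b^{-r}$, the edges in these positions have the prescribed targets. Condition on this and on their scores $(y_i)_{i\in I}$. The thresholds of the resulting matching sum to
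\[
w=b-r+\sum_{i\in I}y_i.
\]
Put $\rho=1-w/b$. Every other edge is independently admissible with probability $1-\rho$. So the matching is stable with probability $\prod_{i\in I}\rho^{t_i-1}\prod_{i\notin I}\rho^{D_i}$.

Stability places no condition on the edges behind the matching edges. Given stability, the partner of $i\in I$ therefore sends an arc to the partner of $j\in I$ with probability $(1-\rho^{D_i-t_i})y_j/w$, independently for different $i$. Unmatched targets lie on no cycle. By Lemmas~\ref{lem:rotation} and~\ref{lem:rankone}, the matching is optimal for the targets with conditional probability
\[
1-\sum_{i\in I}\frac{(1-\rho^{D_i-t_i})y_i}w=\frac1w\Bigl(b-r+\sum_{i\in I}y_i\rho^{D_i-t_i}\Bigr).
\]
We multiply these probabilities and sum over the positions, using
\[
\sum_{t=1}^{D_i}\frac{\rho^{t-1}}b=\frac{\pi_i(w)}w,\qquad\sum_{t=1}^{D_i}\frac{\rho^{t-1}\rho^{D_i-t}}b=\pi_i'(w).
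\]
The result is
\[
\prod_{i\notin I}(1-\pi_i)\Biggl(\frac{b-r}{w^{r+1}}\prod_{i\in I}\pi_i+\frac1{w^r}\sum_{i\in I}y_i\pi_i'\prod_{j\in I\setminus\{i\}}\pi_j\Biggr).
\]

Now integrate over the scores. By symmetry, each factor $y_i$ can be replaced by the average $(w-b+r)/r$. Then sum over $I$ and over the $(b)_r$ choices of targets. Note that $F_r'=\sum_i\pi_i'P_i$, where $P_i$ is the probability that exactly $r-1$ of the events other than the $i$th occur. Every market has exactly one target-optimal stable matching, so
\begin{equation}\label{eq:point}
\Pr(\nu=r)=(b)_r\int_{[0,1]^r}\left(\frac{(b-r)\bigl(F_r(w)-F_{r+1}(w)\bigr)}{w^{r+1}}+\frac{(w-b+r)F_r'(w)}{rw^r}\right)dy.
\end{equation}

Define $J_{b+1}=0$ and, for $1\le\ell\le b$,
\[
J_\ell=(b)_\ell\int_{[0,1]^{\ell-1}}\frac{F_\ell(w)}{w^\ell}\,dy,\qquad\text{where now }w=b-\ell+1+\sum_{i<\ell}y_i.
\]
The term of~\eqref{eq:point} containing $F_{r+1}$ contributes $-J_{r+1}$. The rest of the integrand equals
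\[
\frac1r\sum_{j=1}^r\frac{\partial}{\partial y_j}\left(y_j\frac{F_r(w)}{w^r}\right).
\]
Here $F_r(w)/w^r$ is a polynomial, since each $\pi_i$ vanishes at $0$. Integrating the $j$th summand over $y_j$ sets $y_j=1$, so this part contributes $J_r$. Thus $\Pr(\nu=r)=J_r-J_{r+1}$, and $\Pr(\nu\ge\ell)=J_\ell$.

It remains to identify $J_\ell$. Among $b$ independent exponentials, let $z$ be the $\ell$th smallest, and let $zy_1,\dots,zy_{\ell-1}$ be the smaller ones in random order. The joint density of $(z,y)$ is
\[
\frac{(b)_\ell}{(\ell-1)!}z^{\ell-1}e^{-zw},\qquad w=b-\ell+1+\sum_{i<\ell}y_i.
\]
So $y$ has density $(b)_\ell w^{-\ell}$ on $[0,1]^{\ell-1}$. In R\'enyi's representation, $z=W_{b,\ell}$ and $zw=(b-\ell)W_{b,\ell}+\sum_{i\le\ell}W_{b,i}=S_\ell$. Hence $w=Y_{b,\ell}$ and $J_\ell=\E F_\ell(Y_{b,\ell})$.
\end{proof}

\subsection{Removing Repetitions: Proof of Proposition~\ref{prop:transfer}}
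All estimates in this subsection are uniform, and $b$ is large. Put
\[
\Lambda=\ln b,\qquad\omega=\ln\Lambda,\qquad h=\frac1\ell\sum_{i=0}^{\ell-1}\frac b{b-i},\qquad T=\lfloor\omega hb\rfloor,\qquad\Delta=\lceil\Lambda^4\rceil,\qquad q=\frac1{2\omega h}.
\]
Then $1\le h\le1+\Lambda$, so $T\le b\Lambda^2$ and $q\ge\Lambda^{-2}$. These values of $T,\Delta,q$ satisfy the inequality required in Lemma~\ref{lem:persist}. Since $\E N_\ell=\ell h$, Markov's inequality gives $N_\ell\le T$ w.h.p. By~\eqref{eq:hit}, only the first $T$ steps of the runs matter.

\pparagraph{Reductions.}
Only the first $T$ choosers with nonempty lists can take an item by time $T$, so we delete the others. Next we shorten every list to length at most $\Delta$. This changes a run by time $T$ only if a shortened list is exhausted. By Lemma~\ref{lem:persist}, that has probability at most $T(1-q)^\Delta=o(1)$.

If $a\le b/\Lambda^9$, then some list of $H(\D)$ repeats a target with probability at most $a\Delta^2/b=o(1)$, and we are done. If $a>b/\Lambda^9$ and $\ell\le b/\Lambda^{10}$, then $\E N_\ell\le2\ell=o(a)$. Each run takes at least $a$ items, so both probabilities are $1-o(1)$. We may therefore assume
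\begin{equation}\label{eq:reduced}
1\le D_i\le\Delta,\qquad b/\Lambda^9<a\le b\Lambda^2,\qquad\ell>b/\Lambda^{10}.
\end{equation}
In particular, $h-1\ge(\ell-1)/(2b)\ge\Lambda^{-11}$. Define
\[
\rho_0=\Bigl(1+\frac\omega{h-1}\Bigr)^{-1},\qquad\Sigma=\sum_{i=1}^a\rho_0^{D_i}.
\]
The quantity $\Sigma$ is a rough estimate of the number of exhausted choosers.

\pparagraph{Case 1: $\Sigma\ge\sqrt b$.}
Let $f=\lceil\Lambda^{19}\rceil$, and let $\D^+$ be $\D$ with $f$ additional entries equal to $1$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:sandwich}
If all $D_i\le\Delta$ and $a\le b\Lambda^2$, there are couplings under which, w.h.p., $\nu(G(\D))\le\nu(H(\D^+))$ and, respectively, $\nu(H(\D))\le\nu(G(\D^+))$.
\end{lemma}

Given $Y=Y_{b,\ell}$, let $X$ be a sum of independent Bernoulli variables with means $\pi_i(Y)$. Proposition~\ref{prop:exact} says that $\Pr(\nu(H(\D))\ge\ell)=\Pr(X\ge\ell)$. Adding or deleting $f$ choosers changes $X$ by at most $f$ and does not affect $Y$.

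Let $\D^-$ be $\D$ with $f$ entries deleted. By Lemma~\ref{lem:mono}, $\nu(G(\D))$ stochastically dominates $\nu(G((\D^-)^+))$. Applying Lemma~\ref{lem:sandwich} to $\D^-$ and to $\D$, we obtain
\[
\Pr(X\ge\ell+f)-o(1)\le\Pr\bigl(\nu(G(\D))\ge\ell\bigr)\le\Pr(X\ge\ell-f)+o(1).
\]
It suffices to show that $\Pr(|X-\ell|\le f)=o(1)$.

Write
\[
Z=\frac bY-1=\frac1{S_\ell}\sum_{i=1}^\ell c_i\xi_i,\qquad c_i=\frac{i-1}{b-i+1},\qquad\sum_ic_i=\ell(h-1).
\]
By symmetry $\E[\xi_i/S_\ell]=1/\ell$. So $\E[1+Z]=h$, and $1+Z\le\omega h\le\Lambda^2$ w.h.p. In the other direction, $\sum c_i\xi_i\le\delta\sum c_i$ forces the indices with $\xi_i\le2\delta$ to carry at least half of the weight $\sum c_i$. By Markov's inequality this has probability at most $4\delta$. Taking $\delta=2/\omega$, and using that $S_\ell\le2\ell$ w.h.p., we get $Z\ge(h-1)/\omega$ w.h.p.

On these events $\pi_i(Y)\ge1/(1+Z)\ge\Lambda^{-2}$ and $1-\pi_i(Y)=(1+1/Z)^{-D_i}\ge\rho_0^{D_i}$. The conditional variance of $X$ is then at least $\sqrt b/\Lambda^2$. A sum of independent Bernoulli variables with variance $v$ takes each value with probability $O(v^{-1/2})$, because its characteristic function has modulus at most $\exp(-2v\sin^2(t/2))$. Hence $\Pr(|X-\ell|\le f)\le o(1)+O(f\Lambda b^{-1/4})=o(1)$.

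\pparagraph{Case 2: $\Sigma<\sqrt b$.}
Perform the $G$-run and the $H$-run on the same stream. A target is \defn{marked} from the moment a void item of the $G$-run is addressed to it. Chooser $i$ is \defn{marked} from the first time $\zeta_i$ at which some item that it has taken, in either run, has a marked target. This is a stopping time.

\begin{claim}\label{claim:sync}
Suppose that up to time $T$, in neither run does a chooser become exhausted while marked. Then the two runs take the same number of the first $T$ items.
\end{claim}

\begin{proof}
We show by induction on time that the runs have started the same choosers, that one has ended only if the other has, and that each unmarked chooser has taken the same items and is in the same state in both. Let $c$ be the target of item $t$.

Suppose that $c$ is marked at time $t$. Void items go only to matched targets, so $c$ was already matched in both runs. In each run, the active chooser and the chooser held by $c$ are marked at time $t$. Neither becomes exhausted, so no chooser is started and no unmarked chooser is affected.

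Suppose that $c$ is unmarked at time $t$. Then all items addressed to $c$ have been proposed in both runs, so $c$ behaves identically in both. If it was free, both runs start the next chooser. Otherwise it rejects the same item in both. By induction, the two owners of any item are either the same unmarked chooser or are both marked. An unmarked owner of the new item or of the rejected item undergoes the same change in both runs. If the owners of the rejected item are marked, neither is exhausted, and neither run starts a chooser. This completes the induction.
\end{proof}

Let $Q=\lceil\Lambda^7\rceil$. Let $\tau$ be the minimum of $T$ and the first time at which more than $Q$ items have been void or some target has received more than $Q$ items. Up to time $T$, the expected number of void items is at most $T\Delta/b=O(\Lambda^6)$. The number of items at a given target is binomial with mean at most $\Lambda^2$. By Markov's and Chernoff's inequalities, $\tau=T$ w.h.p.

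\begin{claim}\label{claim:hazard}
For every chooser $i$ and stopping time $\sigma$, we have $\Pr(\sigma<\zeta_i\le\tau\mid\F_\sigma)\le\eta$, where $\eta=Q^3/b$.
\end{claim}

\begin{proof}
It is enough to show that $\sum_{t\le\min(\tau,\zeta_i)}\Pr(\zeta_i=t\mid\F_{t-1})\le\eta$ always holds. There are two ways for $i$ to become marked at time $t$.

First, $i$ may take item $t$ in one of the runs, with the item void in the $G$-run or its target already marked. This has conditional probability at most $(\Delta+Q)/b$. Until it is marked, $i$ takes no void item, so it is active at no more than $2\Delta$ of the times in the sum.

Second, item $t$ may be void, with a target $c$ for which $i$ has taken an item earlier. Each such $c$ contributes $1/b$ at those times when the active chooser of the $G$-run has already proposed to $c$. There are at most $2\Delta$ choices of $c$. For each, at most $Q$ choosers have proposed to $c$, and each of them is active at most $\Delta+Q+1$ times up to $\tau$.

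The sum is thus at most $\bigl(2\Delta(\Delta+Q)+2\Delta Q(\Delta+Q+1)\bigr)/b\le\eta$.
\end{proof}

Fix a run and a chooser $i$. Let $s=\lfloor D_i/2\rfloor$, and let $\sigma$ be the time at which the $s$th item taken by $i$ fails, with $\sigma=0$ if $s=0$. Suppose that $i$ becomes exhausted while marked, by time $\tau$.
\begin{itemize}
\item If $\zeta_i>\sigma$, then $\sigma\le T$ and $\sigma<\zeta_i\le\tau$. By Lemma~\ref{lem:persist} at time $0$ and Claim~\ref{claim:hazard} at time $\sigma$, this has probability at most $(1-q)^s\eta$.
\item If $\zeta_i\le\sigma$, then $\zeta_i\le\tau$, and after time $\zeta_i$ the chooser takes at least $D_i-s\ge s$ items, which fail by time $T$. By Claim~\ref{claim:hazard} at time $0$ and Lemma~\ref{lem:persist} at time $\zeta_i$, this has probability at most $\eta(1-q)^s$.
\end{itemize}
So the hypothesis of Claim~\ref{claim:sync} fails with probability at most
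\begin{equation}\label{eq:fail}
o(1)+8\eta\sum_i(1-q)^{D_i/2}.
\end{equation}

We have $\ln(1/\rho_0)\le24\omega/h$. Indeed, for $h\ge2$ the left side is at most $2\omega/h$, and for $h<2$ it is at most $\ln(1+\omega\Lambda^{11})\le12\omega$. Hence $(1-q)^{1/2}\le e^{-1/(4\omega h)}\le\rho_0^\theta$ with $\theta=1/(100\omega^2)$. By concavity and~\eqref{eq:reduced},
\[
\sum_i(1-q)^{D_i/2}\le\sum_i\rho_0^{\theta D_i}\le a^{1-\theta}\Sigma^\theta\le\Lambda^2b^{1-\theta/2}.
\]
The second term of~\eqref{eq:fail} is therefore $O(\Lambda^{23}e^{-\Lambda/(200\omega^2)})=o(1)$. By Claim~\ref{claim:sync} and~\eqref{eq:hit}, the events $\nu(G(\D))\ge\ell$ and $\nu(H(\D))\ge\ell$ coincide w.h.p. This proves Proposition~\ref{prop:transfer}, and with it Theorem~\ref{thm:general}.\qed

\section{The Critical Window: Proof of Theorem~\ref{thm:window}}\label{sec:window}

We first specialize Theorem~\ref{thm:general}. Below, $W'$ is an independent copy of $W$.

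\begin{lemma}\label{lem:models}
As $n\to\infty$, uniformly in $k$, $d$ and $2\le\ell\le n$, the probability that $\nu\ge\ell$ is within $o(1)$ of the probability that
\[
\begin{array}{ll}
W'_{n,\ell}\le pY_{m,\ell}&\text{in }M,\\[3pt]
W'_{m,\ell}\le-d\ln(1-Y_{n,\ell}/n)&\text{in }\MC,\\[3pt]
W'_{n,\ell}\le-d\ln(1-Y_{m,\ell}/m)&\text{in }\MJ.
\end{array}
\]
\end{lemma}

\begin{proof}
We use that $\Pr(\Bin(a,1-e^{-z})\ge\ell)=\Pr(W'_{a,\ell}\le z)$. For $\MC$ and $\MJ$, the lemma is then Theorem~\ref{thm:general} with all $D_i=d$.

In $M$, take the jobs as choosers and condition on their degrees, which are independent $\Bin(m,p)$ variables. Applying Theorem~\ref{thm:general} and averaging over the degrees gives
\[
\Pr(\nu\ge\ell)=\Pr\bigl(\Bin(n,1-(1-z/m)^m)\ge\ell\bigr)+o(1),\qquad z=pY_{m,\ell}\le m.
\]
We have $0\le e^{-z}-(1-z/m)^m\le z^2e^{-z}/m$. So the $\chi^2$-divergence of the Bernoulli law with mean $1-(1-z/m)^m$ from that with mean $1-e^{-z}$ is at most $z^4/(m^2(e^z-1))\le24/m^2$. Their $n$-fold products are therefore within $O(\sqrt n/m)=o(1)$ in total variation.
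\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $\ell=n-u$. By passing to subsequences, we may assume that $k$ is constant or tends to infinity, and in the latter case that $k\le n$ throughout or $k>n$ throughout. Each line of Lemma~\ref{lem:models} involves one order statistic of $n$ exponentials and an independent one of $m$ exponentials. Write these as
\[
\ln n+g_1\qquad\text{and}\qquad L\Bigl(1+\frac{g_2}{\ln n}\Bigr),
\]
respectively. The variable $\exp(-W_{b,\ell})$ is the $(b-\ell+1)$th smallest of $b$ independent uniforms. Hence $g_1$ converges in distribution to $-\ln\Gamma_{u+1}$. For constant $k$, likewise, $g_2$ converges to $-\ln(\Gamma'_{k+u+1}/(k+1))$.

If $k\to\infty$, then $g_2\to0$ in probability. Indeed, $W_{m,\ell}$ has mean $L+O(1/k)$ and variance at most $n/(km)$. For $k\le\sqrt n$ we have $L\ge\frac13\ln n$, so $g_2=O_P(k^{-1/2})$. For $k>\sqrt n$ we use $L\ge n/(m+1)$ to get $g_2=O_P(n^{-1/4}\ln n)$. In this case $\ln(\Gamma'_{k+u+1}/(k+1))$ also tends to $0$.

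The limit law of $g_1+g_2$ is continuous. It therefore suffices to write each event in Lemma~\ref{lem:models} as
\begin{equation}\label{eq:goal}
x\ge g_1+g_2+o_P(1),
\end{equation}
with an error term that does not depend on $d$. We use throughout that $S_\ell/n=1+O_P(n^{-1/2})$.

In $M$, the event is $d\ge W'_{n,\ell}W_{m,\ell}\,n/S_\ell=L(\ln n+g_1+g_2+o_P(1))$, which is~\eqref{eq:goal}.

In $\MC$, we have $n/Y_{n,\ell}=\ln n+g_1+o_P(1)$. Since $-1/\ln(1-1/z)=z-\frac12+O(1/z)$ as $z\to\infty$, the event is
\[
d\ge L\Bigl(1+\frac{g_2}{\ln n}\Bigr)\Bigl(\ln n+g_1-\frac12+o_P(1)\Bigr),
\]
which is again~\eqref{eq:goal}.

In $\MJ$, put $Z=m/Y_{m,\ell}-1$, $z=(m+1)L/n-1$ and $\varphi(z)=\ln(1+1/z)$. The event is $d\varphi(Z)\ge\ln n+g_1$, and $x=d\varphi(z)-\ln n$. We claim that
\begin{equation}\label{eq:Z}
\frac Zz=1+\frac{g_2+o_P(1)}{\ln n}.
\end{equation}
The same expression holds for $(1+Z)/(1+z)$ by definition. This gives~\eqref{eq:Z} for constant $k$, where $z\to\infty$. It also gives~\eqref{eq:Z} when $k\to\infty$ with $k\le n$, since then $z>\frac13$ and $g_2\to0$. For $k>n$, compare
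\[
S_\ell Z=\sum_{i=1}^\ell\frac{(i-1)\xi_i}{m-i+1}\qquad\text{with}\qquad nz=\int_0^n\frac{t\,dt}{m+1-t}=\Theta(n^2/m).
\]
The sum has mean $nz+O(n/m)$ and standard deviation $O(n^{3/2}/m)$. So $Z/z=1+O_P(n^{-1/2})$, and~\eqref{eq:Z} holds here too.

The derivative of $\ln\varphi(z)$ with respect to $\ln z$ lies in $[-1,0]$ and tends to $-1$ as $z\to\infty$. In every case, then, $\varphi(z)/\varphi(Z)=1+(g_2+o_P(1))/\ln n$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxrank}]
Truncating the candidates' lists at $d$ gives $\MC$ with $k=0$. Candidate-proposing DA runs identically on the two markets until some candidate is rejected $d$ times. So $R\le d$ if and only if $U=0$ in the truncated market. Apply Theorem~\ref{thm:window} with $u=0$.
\end{proof}

\section{Effect of Competition: Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

We embed $\MC$ in a slightly larger market with independent edges. There we bound the candidates' ranks in their \emph{worst} stable matching.

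\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Fix a small $\epsilon>0$, and note that $L\to\infty$. Let $M'$ have $n$ jobs, $b=m+k$ candidates and edge probability $p=\min(1,(1+\epsilon)d/n)$. A candidate has degree less than $d$ with probability $e^{-\Omega(d)}$. By Markov's inequality, more than $k$ candidates do so with probability $O(e^{L-\Omega(d)})=o(1/L)$. Outside this event, keeping the first $m$ candidates of degree at least $d$ and truncating their lists gives a copy of $\MC$.

There are never more than $md$ proposals in $\MC$, and $b\sim m$. By Lemma~\ref{lem:mono}, it suffices to show that a fixed candidate $c$ makes at most $(1+O(\epsilon))d/L$ proposals in expectation under candidate-proposing DA on $M'$.

Now regard the jobs of $M'$ as choosers. Let $y$ be the threshold of $c$ at the end of job-proposing DA. By Theorem~\ref{thm:facts}, the number of proposals of $c$ is at most one more than the number of its edges with score below $y$. No job proposed along those edges. Given the jobs' lists and the run, the scores of the unproposed edges are independent and uniform. The expectation we want is thus at most
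\begin{equation}\label{eq:rank}
1+\E[y\deg(c)]\le1+(1+2\epsilon)d\,\E y+o(1),
\end{equation}
by Chernoff's inequality for $\deg(c)$.

To bound $\E y$, shorten the jobs' lists to length at most $\Delta=\lceil L^2\rceil$. This can only increase $y$. Consider the $G$-run with $T=\lfloor(1-\epsilon)bL\rfloor$. The best score addressed to $c$ among the first $T$ items, taken to be $1$ if there is none, has mean
\[
\E\frac1{1+\Bin(T,1/b)}\le\frac b{T+1}\le\frac1{(1-\epsilon)L}.
\]
This score is at least $y$, unless one of these items is void and addressed to $c$, or the run ends before time $T$. The first event has probability at most $T\Delta/b^2=o(1/L)$, by symmetry among the candidates.

For the second event, count the candidates missed by the first $T$ items. This count has mean at least $(1-o(1))(k+1)e^{\epsilon L}$ and variance at most its mean. So it exceeds $\frac12(k+1)e^{\epsilon L}$ except with probability $O(e^{-\epsilon L})$. At the end of the run, the number of unmatched candidates is $2k$ plus the number of unmatched jobs. An early end therefore requires at least $\frac14(k+1)e^{\epsilon L}$ jobs to be exhausted by time $T$, counting those with empty lists.

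Lemma~\ref{lem:persist} applies with $q=1/L$. Since $pb\ge d\ge L^2$, the expected number of such jobs is at most
\[
n\,\E(1-q)^{\min(\Bin(b,p),\Delta)}\le n(e^{-qpb}+e^{-q\Delta})\le2ne^{-L}\le2(k+1).
\]
By Markov's inequality, the run ends early with probability $O(e^{-\epsilon L})=o(1/L)$. Hence $\E y\le(1+O(\epsilon))/L$. Substituting in~\eqref{eq:rank} and using $d/L\to\infty$ finishes the proof.
\end{proof}

\section{Conclusion}
One formula gives the distribution of the size of a stable matching for all imbalances and list lengths. It contains the threshold for perfect stable matchings, the critical window, and the Gaussian fluctuations below it.

We have not tried to optimize the error term in Theorem~\ref{thm:general}, and it would be interesting to know its true order. Our proof of the exact formula also uses the uniformity of the preferences. We leave open the corresponding law when agents differ in popularity or when jobs have several positions.

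\section{Appendix: Omitted Proofs}

\subsection{Rotations: Proof of Lemma~\ref{lem:rotation}}
Let $\mu$ be stable, and suppose that the arcs contain a cycle. Move each chooser whose partner lies on the cycle to its first admissible edge. This gives a matching $\mu'$ in which the thresholds on the cycle have dropped and the others are unchanged. Every $\mu'$-admissible edge is $\mu$-admissible. So no such edge belongs to an unmatched chooser or lies ahead of its owner's edge in $\mu'$. Thus $\mu'$ is stable, and $\mu$ is not optimal for the targets.

Conversely, suppose that the target-optimal stable matching $\mu^*$ differs from $\mu$. Let $C\ne\emptyset$ be the set of targets whose threshold is strictly lower in $\mu^*$. By Theorem~\ref{thm:facts}, each $c\in C$ has a partner $i$ in $\mu$, and $i$ has an edge $e^*$ in $\mu^*$. This edge is not in $\mu$, and its target weakly prefers $\mu^*$, so $e^*$ is $\mu$-admissible.

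Let $e$ be the first $\mu$-admissible edge of $i$, and let $c'$ be its target. If $e=e^*$, then $c'\in C$. Otherwise $e$ lies ahead of $e^*$. Since $\mu^*$ is stable, $e$ is not $\mu^*$-admissible, and again $c'\in C$. Every vertex of $C$ therefore sends an arc into $C$, and there is a cycle.\qed

\subsection{Sandwiching: Proof of Lemma~\ref{lem:sandwich}}
Choose a random set $\mathcal R$ of choosers, including each $i$ independently with the probability that its list in $H(\D)$ repeats a target. Then $\E|\mathcal R|\le a\Delta^2/b=O(\Lambda^{10})$. Give each chooser outside $\mathcal R$ the same list in both markets, uniform among lists with distinct targets. Give each chooser in $\mathcal R$ two independent lists: one with distinct targets for $G$, and one conditioned to contain a repetition for $H$. This couples $G(\D)$ and $H(\D)$.

Call one of the two markets $A$ and the other $B$. We show that w.h.p.\ $\nu(A)$ is at most the size of a stable matching of $B$ with $f$ independent uniform singles added. Generate $\mathcal R$ and $B$ first, together with a fresh stream of uniform items. It remains to generate the lists in $A$ of the choosers $i\in\mathcal R$.

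For each such list, first sample the partition of its positions into classes with a common target. Given the partition, the classes have uniformly random distinct targets. The best score in a class of size $s$ has density $s(1-y)^{s-1}\le\Delta$. Reveal the classes one at a time. The target and best score of each class form an item whose conditional density, relative to a uniform item, is at most $\Delta b/(b-\Delta)\le2\Delta$. By rejection sampling, we can select this item from the fresh stream using at most $2\Delta$ items in expectation. Then sample the other scores from their conditional law.

The expected number of stream items used is at most $2\Delta^2\E|\mathcal R|=O(\Lambda^{18})$. So w.h.p.\ all selected items are among the first $f$. In $A$, replace the choosers of $\mathcal R$ by singles carrying the selected items. Then add the rest of the first $f$ items as singles, and add the choosers of $\mathcal R$ with their lists from $B$. By Lemma~\ref{lem:mono}, none of these steps decreases $\nu$. The final market is $B$ together with $f$ independent uniform singles, as required.\qed

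\subsection{Gaussian Fluctuations: Proof of Theorem~\ref{thm:clt}}
Regard $s$ and $t$ as functions of $r\in(0,n)$, and put
\[
\phi(r)=\ln\frac{st}r,\qquad v(r)=\frac{\psi(s)+\psi(t)-1}r.
\]
Direct calculation gives
\[
\frac{\kappa(s)}r=\frac1{(n-r)s},\qquad\frac{\psi(s)}r=\frac1{s^2}\Bigl(\frac1{n-r}-\frac1n\Bigr),\qquad\phi'(r)=\frac{\kappa(s)+\kappa(t)-1}r,
\]
and the first two identities also hold with $(t,m)$ in place of $(s,n)$. The functions $\kappa$ and $\psi(s)=(2\sinh(s/2)/s)^2$ are increasing, are at least $1$, and have bounded logarithmic derivatives. In particular, $\phi$ increases from $-\infty$ to $\infty$, so the equation $\phi(r)=\ln p$ has a unique solution.

Since $t\le s$, we have $\phi'\asymp\kappa(s)/r$ and $v\asymp\psi(s)/r$. At the solution, therefore,
\[
V=\frac v{(\phi')^2}\asymp re^{-s}=\frac{r(n-r)}n\to\infty.
\]
Also $v=O(1/V)$, because $s\ge r/n$. Since $\sqrt V=o(\min(r,n-r))$, both $v$ and $\phi'$ change by a factor $1+o(1)$ on the range $r+O(\sqrt V)$.

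Fix a real $z$ and let $\ell=\lceil r+z\sqrt V\rceil$. Then $\phi(\ell)=\ln p+(z+o(1))\sqrt v$. By Lemma~\ref{lem:models},
\[
\Pr(\nu\ge\ell)=\Pr\bigl(\ln W'_{n,\ell}+\ln W_{m,\ell}-\ln S_\ell\le\ln p\bigr)+o(1).
\]
From now on, evaluate $s$ and $t$ at $\ell$. The ratios $W'_{n,\ell}/s$, $W_{m,\ell}/t$ and $S_\ell/\ell$ each have variance $O(v)=o(1)$. Their means are $1+O(\kappa(s)/\ell)$, and $\kappa(s)/\ell\asymp\sqrt{v/V}=o(\sqrt v)$. Expanding the logarithms gives
\[
\ln\frac{W'_{n,\ell}W_{m,\ell}}{S_\ell}=\phi(\ell)+\sum_{i=1}^\ell\frac{\xi_i'-1}{(n-i+1)s}+\sum_{i=1}^\ell(\xi_i-1)\Bigl(\frac1{(m-i+1)t}-\frac1\ell\Bigr)+o_P(\sqrt v),
\]
where the $\xi_i'$ are the exponentials defining $W'$. The squares of the coefficients sum to $(1+o(1))v$, and each coefficient is $O(\kappa(s)/\ell)=o(\sqrt v)$. By Lyapunov's theorem, the two sums together, divided by $\sqrt v$, converge to a standard normal $\mathcal N$. Hence $\Pr(\nu\ge r+z\sqrt V)\to\Pr(\mathcal N\le-z)$.\qed

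\end{document}
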